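\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Super-linear Pucci equation with optimal data]
{Super-linear elliptic equation for the Pucci operator with optimal
local integrability of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of exponents $p$ for which the equation
$$-\M^+(D^2u)+|u|^{s-1}u=f(x)\quad\mbox{in }\R^N,\qquad s>1,$$
can be solved for every $f\in L^p_{loc}(\R^N)$. The range is $p>p_*$,
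where $p_*$ is an explicit zero of a Krawtchouk polynomial. This number
is independent of $s$, can be smaller than $N/2$, and tends to $1$ with
the ellipticity ratio. For $p>p_*$ there is a unique solution in
$W^{2,p}_{loc}$, with no condition at infinity. For $p=p_*$ there are
data that admit no supersolution, even locally. Only the positive part
of $f$ can obstruct existence: a solution in $W^{2,1}_{loc}$ exists when
$f^+\in L^p_{loc}$, $p>p_*$, and $f^-$ is merely locally integrable.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$ and $0<\lambda<\Lambda$. The Pucci operators $\M^+(X)$ and
$\M^-(X)$ are the maximum and the minimum of $\tr(AX)$ over the
symmetric matrices $\lambda I\le A\le\Lambda I$. We ask how much local
integrability of $f$ is needed to solve
\begin{equation}\label{main}
-\M^+(D^2u)+|u|^{s-1}u=f(x)\qquad\mbox{in}\quad\R^N,
\end{equation}
where $s>1$ and nothing is assumed on $f$ or $u$ at infinity.

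For the Laplacian the answer is due to Brezis \cite{B}: every
$f\in L^1_{loc}$ gives a unique solution. Quasilinear operators in
divergence form were treated by Boccardo, Gallou\"et and V\'azquez
\cite{BGV}. For \eqref{main}, Esteban, Felmer and Quaas \cite{EFQ}
proved existence and uniqueness of an $L^N$-viscosity solution when
$f\in L^N_{loc}$. For radial $f$ they showed that $f\in L^p_{loc}$ with
$p>N/N_+$ is enough, where $N_+=\frac\lambda\Lambda(N-1)+1$, and they
left open the non-radial problem below $L^N$. Operators depending on $x$
and $Du$ were later studied by Galise and Vitolo \cite{GV} and by
Galise, Koike, Ley and Vitolo \cite{GKLV}.

These fully nonlinear results belong to the $L^p$-viscosity theory
\cite{CCKS}, which needs continuous solutions and an
Alexandroff-Bakelman-Pucci (ABP) inequality in $L^p$. Such an inequality
holds for some $p<N$, see \cite{FS,Es}, and its range is now known. To
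describe it, consider the Krawtchouk polynomials
\begin{equation}\label{kraw}
K_j(t;a,d)=\sum_{i=0}^j(-1)^i\binom ji(1+a)^i\,
\frac{t(t-1)\cdots(t-i+1)}{d(d-1)\cdots(d-i+1)},\qquad 0\le j\le d.
\end{equation}
For integers $1\le m<d\le N$ let $\kappa_{d,m}$ be the smallest zero of
$K_m(\,\cdot\,;a_{d,m},d)$, where
\begin{equation}\label{pstar}
a_{d,m}=\frac{\lambda(d-m)}{\Lambda m},\qquad\mbox{and put}\qquad
p_*=\max_{1\le m<d\le N}\kappa_{d,m}.
\end{equation}
Chen, Trudinger and Wang \cite{CTW} recently proved that the threshold
for the ABP inequality is $\max\{N/2,p_*\}$. The planar case is due to
Astala, Iwaniec and Martin \cite{AIM}; see \cite{HW,MTY} for related
sharp estimates. Thus $p>\max\{N/2,p_*\}$ is the most that the viscosity
method can give for \eqref{main}. For $N\ge3$ this stays far from
Brezis' theorem, however close $\Lambda/\lambda$ is to $1$.

Our first theorem removes the restriction $p>N/2$. The solutions it
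provides may be discontinuous and locally unbounded.

\begin{theorem}\label{t1}
Let $s>1$ and $p_*<p<\infty$. For every $f\in L^p_{loc}(\R^N)$ there is
exactly one $u\in W^{2,p}_{loc}(\R^N)$ satisfying \eqref{main} almost
everywhere. The map $f\mapsto u$ is order preserving, so that $u\ge0$ if
$f\ge0$. For all $R>0$,
\begin{equation}\label{est}
\|u\|_{W^{2,p}(B_R)}+\big\||u|^s\big\|_{L^p(B_R)}
\le C\big(1+\|f\|_{L^p(B_{2R})}\big),
\end{equation}
where $C=C(N,\lambda,\Lambda,s,p,R)$.
\end{theorem}

One has $1<p_*<N$, and $p_*\to1$ as $\Lambda/\lambda\to1$ in every
dimension. For $N=2,3$ the exponent is $p_*=N/N_+$, but in higher
dimensions it can be larger. See Remark \ref{r1}.

Failure of the ABP inequality does not by itself prevent solvability, as
Theorem \ref{t1} shows, and one could hope that a large power $s$ would
allow still rougher data. Our second theorem rules this out.

\begin{theorem}\label{t2}
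There is a nonnegative $f\in L^{p_*}(\R^N)$, vanishing outside $B_1$,
such that for every $s>1$ equation \eqref{main} has no weak
supersolution and no continuous viscosity supersolution in any ball
contained in $B_1$. In particular no $u\in W^{2,1}_{loc}(\R^N)$
satisfies \eqref{main} almost everywhere.
\end{theorem}

Supersolutions are defined in Section 4. Together, the two theorems say
that \eqref{main} is solvable for all $f\in L^p_{loc}$ if and only if
$p>p_*$. In particular Brezis' theorem is false for every Pucci operator
with $\lambda<\Lambda$.

In the last part of the paper we show that Brezis' hypothesis is
nevertheless sufficient for the negative part of $f$, whatever the
ellipticity constants are.

\begin{theorem}\label{t3}
Let $s>1$, $p_*<p<\infty$, $f^+\in L^p_{loc}(\R^N)$ and
$f^-\in L^1_{loc}(\R^N)$. There is a largest function $u$ lying a.e.
below every $v\in W^{2,p}_{loc}\cap L^{sp}_{loc}(\R^N)$ such that
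$-\M^+(D^2v)+|v|^{s-1}v\ge f$ a.e. This function belongs to
$W^{2,1}_{loc}\cap L^s_{loc}(\R^N)$ and satisfies \eqref{main} almost
everywhere.
\end{theorem}

The closest result to Theorem \ref{t3} is that of Dong and Kitano
\cite{DK}. They found an a priori $W^{2,1}$ estimate and constructed a
largest subsolution of $\tau u-\M^-(D^2u)=f$ on the torus for $L^1$ or
measure data. Their estimate bounds the Hessian of a limit only as a
measure. The work in Theorem \ref{t3} is to exclude a singular part and
to obtain equality in the equation.

Our proofs owe much to \cite{CTW}. The numbers $\kappa_{d,m}$, the
function $Q$ of Section 2, the use of Morse inequalities and of an
obstacle, the reduction to spectra with two nonzero values, and the
laminates behind Lemma \ref{lam} all come from that paper. Its theorem
cannot be applied for $p\le N/2$, so in Section 2 we carry out the
method on the torus, with full proofs. There it bounds an ergodic
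constant instead of a supremum, and $N/2$ plays no role. Sections 3, 4
and 5 prove the three theorems in turn.

\begin{remark}
Changing $(u,f)$ into $(-u,-f)$ gives the corresponding results for
$\M^-$. The roles of $f^+$ and $f^-$, and of sub- and supersolutions,
are then exchanged.
\end{remark}

\section{An estimate in the periodic case}

The goal of this section is Lemma \ref{torus}, which replaces the ABP
inequality in the rest of the paper. We write $\T^N=\R^N/\mathbb Z^N$.

We first recall some facts on $K_j=K_j(\,\cdot\,;a,d)$, $a>0$, see
\cite[\S9.11]{KLS}. These polynomials are orthogonal on $\{0,\dots,d\}$
with weights $\omega_l=\binom dl a^{-l}$, and for $0\le j<d$
\begin{equation}\label{rec}
tK_j=\frac{d-j}{1+a}(K_j-K_{j+1})+\frac{aj}{1+a}(K_j-K_{j-1}).
\end{equation}
Hence their zeros are simple, lie in $(0,d)$ and strictly interlace.
Also $K_j(0)=1$. No interval $(l,l+1)$, $l\in\mathbb Z$, contains two
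zeros $t_1,t_2$ of $K_m$, since otherwise $K_m$ would have a positive
scalar product with the polynomial $K_m(t)/((t-t_1)(t-t_2))$ of lower
degree. Consequently, if $\kappa$ is the smallest zero of $K_m$,
\begin{equation}\label{zero}
K_m(0),\dots,K_m(k)>0\quad\Longrightarrow\quad \kappa>k\ \mbox{ and }\
K_m(t)<0\ \mbox{ whenever }\kappa<t<k+1 .
\end{equation}
For $a=a_{d,m}$ we have $K_m(1)=(1-m/d)(1-\lambda/\Lambda)>0$. Thus
$1<p_*<N$.

Fix a non-integer $q\in(p_*,N)$ and let $k$ be its integer part. Let
$\sigma_j$ be the elementary symmetric functions and
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ the G\aa rding cone. We use
the same notation for a symmetric matrix and for its vector of
eigenvalues $\xi_1\ge\dots\ge\xi_N$. It is classical that
$\overline\Gamma_k$ is convex and stable under addition of nonnegative
matrices, that $\sigma_k=0$ on $\partial\Gamma_k$, and that deleting an
entry of $\xi\in\overline\Gamma_k$ gives a vector in
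$\overline\Gamma_{k-1}$. In particular $\xi_k+\dots+\xi_N\ge0$, so that
\begin{equation}\label{small}
|\xi_i|\le N\xi_k\qquad\mbox{for } i\ge k,\quad \xi\in\overline\Gamma_k .
\end{equation}
Following \cite{CTW} we define, for $\xi\in\overline\Gamma_k$ and $t>0$,
$$
V(\xi,t)=\sum_{j=0}^N(-1)^{k+j}\sigma_j(\xi)\frac{t^{q-j}}{q-j},
\qquad Q(\xi)=V(\xi,\xi_k),
$$
with $Q(\xi)=0$ if $\xi_k=0$. By \eqref{small},
$|\sigma_j(\xi)|\le C|\xi|^{k-1}\xi_k^{j-k+1}$ for $j\ge k$. Hence $Q$
is continuous on $\overline\Gamma_k$, and it is homogeneous of degree
$q$. From $\partial_tV=(-1)^kt^{q-1}\prod_i(1-\xi_i/t)$ we get, with
$\xi_0=\infty$,
\begin{equation}\label{window}
V(\xi,t)\le Q(\xi)\qquad\mbox{if }\ \xi_k>0,\ t>0\ \mbox{ and }\
\xi_{k+1}\le t\le\xi_{k-1}.
\end{equation}

Suppose that $\xi$ has $d-m\ge k$ entries equal to $1$, $m\ge0$ entries
equal to $-a$, and $N-d$ zero entries. Then
$\sum_j\sigma_j(\xi)(-z)^j=\sum_i\binom mi(1+a)^iz^i(1-z)^{d-i}$.
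Comparing coefficients, and using
$\sum_l(-1)^l\binom nl(t-l)^{-1}=(-1)^nn!/\prod_{l=0}^n(t-l)$ with
$n=d-i$ and $t=q-i$, we obtain
\begin{equation}\label{two}
\sigma_l(\xi)=\binom dlK_m(l;a,d),\qquad
V(\xi,1)=\frac{d!}{\prod_{j=0}^d|q-j|}\,K_m(q;a,d).
\end{equation}
In particular $Q(I)>0$. The next lemma and its proof are taken from
\cite[Section 4]{CTW}.

\begin{lemma}\label{bdry}
If $\xi\in\partial\Gamma_k$ and $\xi_k>0$, then $Q(\xi)<0$.
\end{lemma}

\begin{proof}
Put $T_l(\xi)=\sum_{j<l}(-1)^{l-1-j}\sigma_j(\xi)\tau^j$ and
$E_l(\xi)=\sum_{j\ge l}(-1)^{j-l}\sigma_j(\xi)\tau^j$. We claim that, for
$\xi\in\overline\Gamma_l$ with $\xi_l>0$, we have $T_l>0$ if
$\tau>1/\xi_l$ and $E_l\ge0$ if $0\le\tau\le1/\xi_l$. For
$0\le\tau<1/\xi_1$,
$$
\partial_\tau^lE_l=l!\,\prod_i(1-\tau\xi_i)\;
\sigma_l\Big(\frac{\xi_1}{1-\tau\xi_1},\frac{\xi_2}{1-\tau\xi_2},\dots\Big)\ge0,
$$
because $\xi_i/(1-\tau\xi_i)\ge\xi_i$. Hence $E_l\ge0$ on $[0,1/\xi_1]$.
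As $T_1=1$, this settles $l=1$. If $\xi'$ is $\xi$ with $\xi_1$ deleted,
then both $Z=T$ and $Z=E$ satisfy
$$Z_l(\xi)=(\tau\xi_1-1)Z_{l-1}(\xi')+\sigma_{l-1}(\xi')\tau^{l-1},$$
and the claim follows by induction. Since $\sigma_k(\xi)=0$, termwise
integration gives
$$
-Q(\xi)=\int_0^{1/\xi_k}E_k\,\tau^{-q-1}d\tau
+\int_{1/\xi_k}^\infty T_k\,\tau^{-q-1}d\tau>0.
$$
\end{proof}

The hypothesis $q>p_*$ enters through the following lemma.

\begin{lemma}\label{sign}
If $\xi\in\overline\Gamma_k\setminus\{0\}$ and $\M^-(\xi)=0$, then
$Q(\xi)<0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of vectors in $\overline\Gamma_k$ with
$\lambda\sum\xi_i^+=\Lambda\sum\xi_i^-=1$. By \eqref{small}, $\xi_k>0$
on $\Sigma$. If the lemma fails, then $\max_\Sigma Q\ge0$. Let $\xi$ be
a maximizer of least Euclidean norm. By Lemma \ref{bdry},
$\xi\in\Gamma_k$.

Suppose that $\xi_i>\xi_j$ are nonzero and of the same sign. Let
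$\xi^\tau$ be obtained by changing them into $\xi_i+\tau$ and
$\xi_j-\tau$ and reordering. For small $|\tau|$ we have
$\xi^\tau\in\Sigma$. Only one entry has increased and only one has
decreased, so $\xi^\tau_{k+1}\le\xi_k\le\xi^\tau_{k-1}$. The function
$V(\cdot,t)$ is symmetric and affine in each entry. Therefore
\eqref{window} gives, with $c$ independent of $\tau$,
$$
Q(\xi^\tau)\ge V(\xi^\tau,\xi_k)=Q(\xi)+c\,\tau(\xi_i-\xi_j+\tau).
$$
Maximality forces $c=0$. But then, for small $\tau<0$, $\xi^\tau$ is a
maximizer of smaller norm, which is impossible.

Thus $\xi$ is a positive multiple of a vector as in \eqref{two}, with
$1\le m<d$ and $k\le d-m$, and $a=a_{d,m}$ because $\M^-(\xi)=0$. By
\eqref{two}, $K_m(0),\dots,K_m(k)>0$ and $K_m(q)\ge0$. Since
$\kappa_{d,m}<q<k+1$, this contradicts \eqref{zero}.
\end{proof}

Let $\mathcal C=\overline\Gamma_k\cap\{\M^-\ge0\}$. This is a closed
convex cone of matrices, which contains the nonnegative ones and is
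contained in $\{\tr\ge0\}$. The two lemmas, homogeneity and compactness
give
\begin{equation}\label{cone}
Q\le0\ \mbox{ on }\partial\mathcal C,\qquad
Q(H)\le C\,\M^-(H)^q\ \mbox{ for }H\in\mathcal C .
\end{equation}
Next comes a periodic version of the integral inequality of
\cite[Section 3]{CTW}.

\begin{lemma}\label{morse}
If $\psi\in C^{1,1}(\T^N)$ and $H=I+D^2\psi\in\overline\Gamma_k$ a.e.,
then $\int_{\T^N}Q(H)\ge Q(I)$.
\end{lemma}

\begin{proof}
We mollify $\psi$ and multiply it by a constant slightly less than $1$.
By dominated convergence we may thus assume that $\psi$ is smooth and
that the eigenvalue $\xi_k(H)$ has a positive lower bound. For $t>0$ put
$G_t(H)=(-1)^{k-1}\det(tI-H)$ if $t>\xi_k(H)$, and $G_t(H)=0$ otherwise.

Let $t\ne1$. For almost every $y$, the function
$\frac{t-1}2|x|^2-\psi(x)-y\cdot x$ has finitely many critical points in
$\R^N$, all nondegenerate. Let $c_j(y)$ be the number of those of index
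$j$. The function (if $t>1$) or its opposite (if $t<1$) is proper and
bounded below. So the Morse inequalities give
$\sum c_jz^j=z^\iota+(1+z)\sum r_jz^j$ with $r_j\ge0$, where $\iota=0$
if $t>1$ and $\iota=N$ if $t<1$. Hence
$$
\sum_{j<k}(-1)^{k-1-j}c_j(y)\ge(-1)^{k-1}\chi_{\{t>1\}} .
$$
The critical points correspond bijectively to the preimages of $y$ under
the map $x\mapsto(t-1)x-D\psi(x)$ from $\T^N$ to
$\R^N/(t-1)\mathbb Z^N$. Its differential $tI-H$, when invertible, has
index less than $k$ exactly when $t>\xi_k(H)$. Integrating in $y$ and
using the area formula we find $\int G_t(H)\ge G_t(I)$.

The $\sigma_j$ are null Lagrangians, that is,
$\int\sigma_j(H)=\sigma_j(I)$. So the same inequality holds for
$$L_t(H)=G_t(H)+\sum_{j\le k}(-1)^{k+j}\sigma_j(H)t^{N-j}.$$
For $t>\xi_k(H)$ this equals $-\sum_{j>k}(-1)^{k+j}\sigma_j(H)t^{N-j}$.
Since $k<q<k+1$, we get $\int_0^\infty L_t(H)t^{q-N-1}dt=Q(H)$, with
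absolute convergence uniformly in $x$. Fubini's theorem ends the proof.
\end{proof}

\begin{lemma}\label{torus}
Let $q>p_*$. If $z\in C^2(\T^N)$, $0\le h\in C(\T^N)$ and $c\in\R$
satisfy $\M^+(D^2z)+h\ge c$, then $c\le C\|h\|_{L^q(\T^N)}$, where
$C=C(N,\lambda,\Lambda,q)$.
\end{lemma}

\begin{proof}
By H\"older's inequality we may take $q$ as above, and by homogeneity
$c=N\Lambda$. Then $\varphi=-z$ satisfies $\M^-(I+D^2\varphi)\le h$. Let
$$
\mathcal S=\{\phi\in C^2(\T^N):\ \phi<\varphi,\ I+D^2\phi\in\mathcal C\},
\qquad\psi=\sup_{\phi\in\mathcal S}\phi .
$$
The class $\mathcal S$ contains all sufficiently negative constants. We
get the regularity of $\psi$ by translations, in the manner of Bedford
and Taylor \cite{BT}. There is $C_0=C_0(\varphi)$ such that, for
$\phi_1,\phi_2\in\mathcal S$ and $e\in\R^N$, the functions
$\phi_1(\cdot+e)-C_0|e|$ and
$\frac12(\phi_1(\cdot+e)+\phi_2(\cdot-e))-C_0|e|^2$ belong to
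$\mathcal S$. Hence $\psi$ is Lipschitz and semiconcave.

Let $\rho_\ve$ be smooth and convex with $\rho_\ve(t)=|t|$ for
$|t|\ge\ve$. The regularized maximum
$\frac12(\phi_1+\phi_2+\rho_\ve(\phi_1-\phi_2))$ has as Hessian a convex
combination of $D^2\phi_1$ and $D^2\phi_2$ plus a nonnegative matrix. It
therefore belongs to $\mathcal S$ for small $\ve$. So $\mathcal S$ is
directed upwards and, by Dini's theorem, $\psi$ is a uniform limit of
elements of $\mathcal S$. By convexity, every mollification $\psi_\ve$
satisfies $I+D^2\psi_\ve\in\mathcal C$, and in particular
$\Delta\psi_\ve\ge-N$. With semiconcavity this gives $\psi\in C^{1,1}$
and $H=I+D^2\psi\in\mathcal C$ a.e.

Let $x_0$ be a point where $\psi$ has a second order Taylor polynomial
$P_0$ and $H(x_0)\in\mathcal C$. If $\psi(x_0)=\varphi(x_0)$, then
$D^2\psi\le D^2\varphi$ and so $\M^-(H)\le h$ at $x_0$. If
$\psi(x_0)<\varphi(x_0)$, we claim that $H(x_0)\in\partial\mathcal C$.
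Otherwise, for small $\eta$ and then small $r$, the polynomial
$P=P_0+\eta(r^2/8-|x-x_0|^2)$ satisfies $I+D^2P\in\mathcal C$,
$P<\varphi$ for $|x-x_0|\le r$, and $P<\psi$ for $r/2\le|x-x_0|\le r$.
Take $\phi\in\mathcal S$ with $\phi>P$ on this annulus. The regularized
maximum of $\phi$ and $P$, extended by $\phi$, is an element of
$\mathcal S$ exceeding $\psi$ at $x_0$. This proves the claim.

Now \eqref{cone} gives $Q(H)\le Ch^q$ a.e., and Lemma \ref{morse} gives
$0<Q(I)\le C\int h^q$.
\end{proof}

\section{The case $f\in L^p_{loc}(\R^N)$ with $p>p_*$}

We prove Theorem \ref{t1} by approximating $f$ with smooth functions.
Since the solutions need not be bounded, all estimates are integral
ones. We write $g(t)=|t|^{s-1}t$ and
$\av{h}_{q,B}=(|B|^{-1}\int_B|h|^q)^{1/q}$. We denote by $\theta B$ the
ball concentric with $B$ of $\theta$ times its radius, and by
$\mathsf M$ the Hardy-Littlewood maximal operator. The inequality
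$\M^+(X-Y)\ge\M^+(X)-\M^+(Y)$ is used throughout.

We need the following standard results, stated for the unit ball, see
\cite{CC}. Here $v$ is continuous, inequalities are in the viscosity
sense, and the positive constants depend only on $N,\lambda,\Lambda$.
\begin{itemize}
\item[(a)] If $\M^+(D^2v)\ge0$, then
$\sup_{B_{3/4}}v\le C\|v^+\|_{L^1(B_1)}$. If $v\ge0$ and
$\M^-(D^2v)\le0\le\M^+(D^2v)$, then $v(0)\le C\inf_{B_{1/2}}v$.
\item[(b)] If $\M^-(D^2v)\le0$ and $|v|\le1$ in $B_{3/4}$, then at all
points of $B_{1/2}$ outside a set of measure at most $Ct^{-\ve_0}$, $v$
is locally touched from below by a paraboloid with Hessian $-tI$.
\item[(c)] For Lipschitz $h$ and continuous boundary values, the
Dirichlet problem for $-\M^+(D^2v)=h$ has a solution in
$C^2(B_1)\cap C(\overline B_1)$. The same holds with $g(v)$ added to the
left side. If $\M^+(D^2v)=0$, then
$[D^2v]_{C^\alpha(B_{1/2})}\le C\sup_{B_{3/4}}|v|$.
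\item[(d)] For smooth periodic $h$ there are $c\in\R$ and
$\zeta\in C^2(\T^N)$ with $\M^+(D^2\zeta)+h=c$. See \cite{Ev} for
existence and \cite{CC} for regularity.
\end{itemize}

Our basic tool is a barrier that is small in the mean.

\begin{lemma}\label{barrier}
Let $q>p_*$, let $B$ be a ball of radius $r$ and let
$0\le h\in C(\overline B)$. There is $z\in C^2(\overline B)$ such that
$$z\ge0,\qquad-\M^+(D^2z)\ge h,\qquad\av z_{1,B}\le Cr^2\av h_{q,B}.$$
\end{lemma}

\begin{proof}
We may assume $B=B_{1/4}$ and $h\not\equiv0$. Choose a smooth periodic
$\tilde h\ge0$ with $\tilde h\ge h$ in $B$ and
$\|\tilde h\|_{L^q(\T^N)}\le2\|h\|_{L^q(B)}$. Let $c,\zeta$ be given by
(d) for $\tilde h$, with $\min\zeta=\zeta(y)=0$. The equation at $y$ and
Lemma \ref{torus} give $0\le c\le C\|h\|_{L^q(B)}$. Since
$\lambda\Delta\zeta\le\M^+(D^2\zeta)\le c$, the mean value inequality on
$B_{\sqrt N}(y)$ gives $\int_{\T^N}\zeta\le Cc$. We take
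$z=\zeta+c(1-|x|^2)/(2N\lambda)$.
\end{proof}

It follows that Lin's estimate \cite{Lin} holds with right hand side in
$L^q$.

\begin{lemma}\label{lin}
There is $\ve=\ve(N,\lambda,\Lambda)\in(0,1)$ with the following
property. Let $q,B,h$ be as in Lemma \ref{barrier}. If
$w\in C^2(B)\cap C(\overline B)$ satisfies $\M^+(\pm D^2w)\ge-h$ for
both signs, then
$$\av{D^2w}_{\ve,\frac12B}\le C\big(r^{-2}\av w_{1,B}+\av h_{q,B}\big).$$
\end{lemma}

\begin{proof}
Let $B=B_1$ and let $z$ be the barrier. Both functions $v=z\pm w$
satisfy $\M^-(D^2v)\le0$. So it is enough to bound
$\int_{B_{1/2}}|D^2v|^\ve$ for such a $v$ with $\|v\|_{L^1(B_1)}=1$. By
(a), $v\ge-C$ in $B_{3/4}$. For $t\ge1$ we apply (b) to a multiple of
$\min\{v,\sqrt t\}$. Since $|\{v\ge\sqrt t\}|\le t^{-1/2}$, we find that
$D^2v\ge-tI$ in $B_{1/2}$ outside a set of measure
$Ct^{-\ve_0/2}+t^{-1/2}$. Where $D^2v\ge-tI$, the inequality
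$\M^-(D^2v)\le0$ gives $|D^2v|\le Ct$. Any $\ve<\min\{\ve_0,1\}/2$ will
do.
\end{proof}

Next we extend the $W^{2,p}$ estimate of Caffarelli \cite{CC} and
Escauriaza \cite{Es} to all $p>p_*$. We use sharp functions, as in
\cite{DKL}.

\begin{lemma}\label{cz}
Let $p_*<p<\infty$ and $0<R<R'$. For all $u\in W^{2,p}(B_{R'})$,
$$
\|u\|_{W^{2,p}(B_R)}\le C\big(\|\M^+(D^2u)\|_{L^p(B_{R'})}
+\|u\|_{L^p(B_{R'})}\big),\qquad C=C(N,\lambda,\Lambda,p,R,R').
$$
\end{lemma}

\begin{proof}
First let $u\in C_c^\infty(\R^N)$, put $h=|\M^+(D^2u)|$ and fix
$q\in(p_*,p)$. Given $B=B_r(x_0)$, let $\M^+(D^2v)=0$ in $B$ with $v=u$
on $\partial B$. By the maximum principle $|u-v|\le z$, where $z$ is the
barrier. Lemmas \ref{barrier} and \ref{lin} give
$$
r^{-2}\av{u-v}_{1,B}+\av{D^2u-D^2v}_{\ve,\frac12B}\le C\av h_{q,B}.
$$
By (c), (a) and Poincar\'e's inequality, for a suitable affine $\ell$,
$$
r^\alpha[D^2v]_{C^\alpha(\frac12B)}\le Cr^{-2}\av{v-\ell}_{1,B}
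\le C\big(\av{D^2u}_{1,B}+\av h_{q,B}\big).
$$
Let $G=|D^2u|^\ve$ and $0<\theta\le1/2$. The last two estimates yield
$$
\big\langle G-|D^2v(x_0)|^\ve\big\rangle_{1,\theta B}\le
C\theta^{-N}\av h_{q,B}^\ve+C\theta^{\alpha\ve}\av{D^2u}_{1,B}^\ve .
$$
As $B$ is arbitrary, the sharp function of $G$ satisfies
$G^\#\le C\theta^{-N}(\mathsf M h^q)^{\ve/q}
+C\theta^{\alpha\ve}(\mathsf M|D^2u|)^\ve$. The Fefferman-Stein
inequality $\|G\|_{p/\ve}\le C\|G^\#\|_{p/\ve}$ and the maximal theorem
give
$$\|D^2u\|_p^\ve\le C\theta^{-N}\|h\|_p^\ve
+C\theta^{\alpha\ve}\|D^2u\|_p^\ve .$$
Choosing $\theta$ small we get $\|D^2u\|_p\le C\|\M^+(D^2u)\|_p$. By
density this holds for all compactly supported $u\in W^{2,p}$. For a
cut-off function $\eta\ge0$ we have
$$|\M^+(D^2(\eta u))|\le\eta|\M^+(D^2u)|+C|D\eta||Du|+C|D^2\eta||u|.$$
The local estimate now follows by interpolation, exactly as in the
linear case \cite[Theorem 9.11]{GT}.
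\end{proof}

The next lemma is where $s>1$ is used. It takes the place of the local
$L^\infty$ bound of \cite{EFQ}: the absorption term is controlled by a
maximal function of the data. We put $\gamma=2/(s-1)$ and
$\delta=2^{1-s}$, so that $g(t)-g(t')\ge\delta(t-t')^s$ for $t\ge t'$.

\begin{lemma}\label{abs}
Let $p_*<p<\infty$ and $R,L>0$. Suppose that, in a neighborhood of
$\overline B_{R+L}$, we have $w\in W^{2,p}\cap L^{sp}$, $0\le h\in L^p$
and
$$-\M^+(D^2w)+\delta w^s\le h\qquad\mbox{a.e. in }\{w>0\}.$$
Then, with $C=C(N,\lambda,\Lambda,s,p)$,
$$
\|(w^+)^s\|_{L^p(B_R)}\le C\big(\|h\|_{L^p(B_{R+L})}+R^{N/p}L^{-\gamma-2}\big).
$$
\end{lemma}

\begin{proof}
Assume first that $w$ is smooth and $h$ is Lipschitz. Fix $q\in(p_*,p)$
and $x\in B_R$, and put $H=\sup_{r\le L}\av h_{q,B_r(x)}$. For $r\le L$
let $z_r\ge0$ solve $-\M^+(D^2z_r)=h$ in $B_r(x)$ with zero boundary
values. It lies below the barrier, so $\av{z_r}_{1,B_r(x)}\le Cr^2H$. We
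now telescope, as in \cite{FS,HW}. The Harnack inequality in (a) applies
to $z_r-z_{r/2}\ge0$ in $B_{r/2}(x)$ and gives
$$z_r(x)-z_{r/2}(x)\le C\inf_{B_{r/4}(x)}z_r\le Cr^2H.$$
Since $h$ is bounded, $z_r(x)\to0$ as $r\to0$. Summing over dyadic radii
we get $z_r(x)\le Cr^2H$.

For a large $C_1$, Osserman's function
$U(y)=C_1r^\gamma(r^2-|y-x|^2)^{-\gamma}$ satisfies
$\M^+(D^2U)\le\delta U^s$ in $B_r(x)$, see \cite{O,EFQ}. At a positive
maximum of $w-z_r-U$ we would have $w>U$ and
$\delta w^s\le h+\M^+(D^2z_r)+\M^+(D^2U)\le\delta U^s$, which is absurd.
Therefore
$$w(x)\le C(r^2H+r^{-\gamma})\qquad\mbox{for all }0<r\le L.$$
We choose $r=\min\{L,H^{-1/(\gamma+2)}\}$. Since $\gamma s=\gamma+2$,
$$
w^+(x)^s\le C\big(H+L^{-\gamma-2}\big)\le
C\Big(\big(\mathsf M(h^q\chi_{B_{R+L}})(x)\big)^{1/q}+L^{-\gamma-2}\Big).
$$
The maximal theorem in $L^{p/q}$ gives the result.

In the general case let $w_j$ be mollifications of $w$, let $\eta>0$ and
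put
$$
h_j=\min\{w_j^+/\eta,1\}\,\big(\delta(w_j^+)^s-\M^+(D^2w_j)\big)^+ .
$$
The first part applies to $w_j-\eta$ and $h_j$. Moreover $h_j$ converges
in $L^p(B_{R+L})$ to a function not larger than $h$. We let $j\to\infty$
and then $\eta\to0$.
\end{proof}

If $u\in W^{2,p}_{loc}$ solves \eqref{main} a.e. with $f\in L^p_{loc}$,
then $u\in L^{sp}_{loc}$ by the equation. So if $u,\tilde u$ are such
solutions near $\overline B_{R+L}$, with data $f,\tilde f$, Lemma
\ref{abs} applies to $u-\tilde u$ and gives
\begin{equation}\label{stab}
\|(u-\tilde u)^+\|^s_{L^{sp}(B_R)}\le
C\big(\|(f-\tilde f)^+\|_{L^p(B_{R+L})}+R^{N/p}L^{-\gamma-2}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1} (Existence)]
Take smooth $f_n\to f$ in $L^p_{loc}$ and, by (c), solutions
$u_n\in C^2(B_n)$ of $-\M^+(D^2u_n)+g(u_n)=f_n$ in $B_n$. By
\eqref{stab},
$$\limsup_{n,j\to\infty}\|u_n-u_j\|^s_{L^{sp}(B_R)}\le CR^{N/p}L^{-\gamma-2}
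\qquad\mbox{for all }R,L.$$
Thus $u_n$ converges in $L^{sp}_{loc}$ to some $u$, and
$\M^+(D^2u_n)\to g(u)-f$ in $L^p_{loc}$. By Lemma \ref{cz}, $u_n$ is
bounded in $W^{2,p}_{loc}$, so $u\in W^{2,p}_{loc}$. We apply Lemma
\ref{lin} to $u_n-u_j$, with $q=p$ and
$h=|\M^+(D^2u_n)-\M^+(D^2u_j)|$. It shows that $D^2u_n$ is a Cauchy
sequence in measure on every ball. Being bounded in $L^p_{loc}$, it
converges to $D^2u$ in $L^1_{loc}$. Hence $u$ satisfies \eqref{main}
a.e. Estimate \eqref{est} follows from Lemma \ref{cz} and from
\eqref{stab}, used to compare $u$ with the zero solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (Uniqueness)]
Let $u,\tilde u\in W^{2,p}_{loc}(\R^N)$ be solutions with data
$f\le\tilde f$ in $L^p_{loc}$. Letting $L\to\infty$ in \eqref{stab} we
get $u\le\tilde u$. This gives uniqueness and the order property.
\end{proof}

\section{The critical case $p=p_*$}

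We prove nonexistence for a very weak notion of supersolution, which is
available because $\M^+$ is convex.

\begin{definition}
Let $f\in L^1_{loc}(\Omega)$. A function $v\in L^s_{loc}(\Omega)$ is a
weak supersolution of \eqref{main} in $\Omega$ if
$-\tr(AD^2v)+g(v)\ge f$ in the sense of distributions for every constant
matrix $\lambda I\le A\le\Lambda I$. A continuous $v$ is a viscosity
supersolution if, whenever $\phi\in C^2$ and $v-\phi$ has a local
minimum at $x_0$, the essential upper limit of $-\M^+(D^2\phi)+g(v)-f$
at $x_0$ is nonnegative.
\end{definition}

Every a.e. solution in $W^{2,1}_{loc}$ is a weak supersolution. So is
every $L^s_{loc}$ limit of such solutions whose data converge to $f$ in
$L^1_{loc}$. We shall use Kato's inequality in the form given in
\cite{B}: if $w,F\in L^1_{loc}$ and $\Delta w\ge F$, then
$\Delta w^+\ge F\chi_{\{w>0\}}$. A linear change of variables extends it
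to $\tr(AD^2w)$.

The following lemma produces data that are small in $L^{p_*}$ but act
like large constants. We phrase the laminate construction of \cite{CTW},
including its perturbation at the endpoint, in terms of separate
convexity.

\begin{lemma}\label{lam}
For every $n\ge1$ there are $\phi_n\in C^\infty(\R^N)$ and a continuous
$h_n\ge0$ such that
$$|\phi_n|\le1,\qquad\M^+(D^2\phi_n)+h_n\ge n,\qquad
\|h_n\|_{L^{p_*}(B_1)}\le2^{-n}.$$
\end{lemma}

\begin{proof}
Let $p=p_*=\kappa_{d,m}$ and $a=a_{d,m}$. For $\xi\in\R^N$ define
$$
W(\xi)=\inf_{\varphi\in C^\infty(\T^N)}\int_{\T^N}
\big(\M^-(\diag\xi+D^2\varphi)^+\big)^p .
$$
By mollification, $C^{1,1}$ functions give the same infimum. The
function $W$ is symmetric and positively homogeneous of degree $p$, and
$0\le W(\xi)\le(\M^-(\xi)^+)^p$.

It is also convex in each variable, by the usual lamination argument.
Indeed, let $\xi=\theta\xi^1+(1-\theta)\xi^2$, where $\xi^1,\xi^2$
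differ only in the $i$-th entry. There is a periodic
$\varphi_0(x_i)\in C^{1,1}$ with $\diag\xi+D^2\varphi_0=\diag\xi^l$ on
slabs $S_l$, $l=1,2$, of volumes $\theta$ and $1-\theta$. Given
competitors $\varphi_l$ for $\xi^l$ and cut-off functions $\eta_l$
supported in $S_l$, we test with
$\varphi_0+j^{-2}\sum_l\eta_l(x)\varphi_l(jx)$. Letting $j\to\infty$ and
then $\eta_l\uparrow\chi_{S_l}$, we get
$W(\xi)\le\theta W(\xi^1)+(1-\theta)W(\xi^2)$. Being finite and
separately convex, $W$ is continuous.

For $0\le j\le m$ let $X_j$ have $d-j$ entries $1$, $j$ entries $-a$ and
$N-d$ entries $0$, and put $w_j=W(X_j)$. Then $w_m=0$, because
$\M^-(X_m)=0$. We claim that $w_0=0$.

Let $j<m$ and pass from $X_j$ to $(1+t)X_j$, $t>0$, one entry at a time.
At each step we use convexity to compare the increment of $W$ with the
slope of the chord over $[-a,1]$ in that variable. As $t\to0$, an entry
$1$ contributes at least $t(w_j-w_{j+1})/(1+a)+o(t)$, and an entry $-a$
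at least $ta(w_j-w_{j-1})/(1+a)+o(t)$. The total increment is
$((1+t)^p-1)w_j$. Thus
\begin{equation}\label{chain}
pw_j\ge\frac{d-j}{1+a}(w_j-w_{j+1})+\frac{aj}{1+a}(w_j-w_{j-1}),
\qquad0\le j<m.
\end{equation}
If $w_{m-1}>0$, the inequality is strict for $j=m-1$. To see this, use
for the entries $1$ the chord over $[-a+\eta,1]$. Its limiting slope is
at least $(w_{m-1}-(\Lambda\eta)^p)/(1+a-\eta)$, which exceeds
$w_{m-1}/(1+a)$ for small $\eta>0$ because $p>1$.

Multiply \eqref{chain} by $\omega_jK_j(p)$, which is positive by
interlacing, and sum over $j<m$. We have
$(d-j)\omega_j=a(j+1)\omega_{j+1}$ and $w_m=K_m(p)=0$. So summation by
parts and \eqref{rec} show that the two sides have the same sum. Hence
all the inequalities \eqref{chain} are equalities. It follows that
$w_{m-1}=0$, and then successively $w_{m-2}=\dots=w_0=0$.

Thus there are smooth periodic $\varphi$ for which
$h=\M^-(\diag X_0+D^2\varphi)^+$ has arbitrarily small norm in
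$L^p(\T^N)$. They satisfy $\M^+(-D^2\varphi)+h\ge\M^-(X_0)=\lambda d$.
We take $\phi_n=-\frac n{\lambda d}j^{-2}\varphi(jx)$ and
$h_n=\frac n{\lambda d}h(jx)$, choosing first $\varphi$ and then a large
integer $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $f=\chi_{B_1}\sum_nh_n$, which belongs to $L^{p_*}$. Suppose that
$v$ is a supersolution, of either kind, near
$\overline B=\overline{B_r(y)}\subset B_1$. In the weak case $v^-$ is
subharmonic, by Kato's inequality. So in both cases there is $L\ge0$
with $v\ge-L$ a.e. near $\overline B$. Let
$v_*(x)=\lim_{\rho\to0}\operatorname{ess\,inf}_{B_\rho(x)}v$. This
function is lower semicontinuous and $v_*\le v$ a.e. Given $\tau>0$,
choose $n>2N\Lambda\tau+(\tau r^2)^s$ and put
$$\phi=\phi_n-L-2+\tau(r^2-|x-y|^2).$$
Then $\phi<v_*$ on $\partial B$ and
\begin{equation}\label{strict}
-\M^+(D^2\phi)+g(\phi)<h_n\le f\qquad\mbox{in }\overline B.
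\end{equation}

We claim that $\phi\le v_*$ in $B$. Otherwise $\phi-v_*$ attains a
maximum $\mu>0$ at some $x_0\in B$. For a viscosity supersolution this
contradicts \eqref{strict} at once. For a weak supersolution, choose $A$
with $\tr(AD^2\phi(x_0))=\M^+(D^2\phi(x_0))$ and put
$$\tilde\phi=\phi-\mu+\eta(\rho^2/4-|x-x_0|^2).$$
For small $\eta,\rho>0$, continuity gives
$-\tr(AD^2\tilde\phi)+g(\tilde\phi)\le h_n$ in $B_\rho(x_0)$. By Kato's
inequality, $\tr(AD^2(\tilde\phi-v)^+)\ge0$ there. Since
$(\tilde\phi-v)^+$ vanishes a.e. outside $B_{\rho/2}(x_0)$, it vanishes
a.e. Thus $\tilde\phi(x_0)\le v_*(x_0)$, which is false. The claim is
proved.

We have shown that $v\ge-L-3+\tau(r^2-|x-y|^2)$ a.e. in $B$ for every
$\tau$. This is impossible, because $v$ is finite a.e.
\end{proof}

\section{The case $f^-\in L^1_{loc}(\R^N)$}

To prove Theorem \ref{t3} we truncate $f$ from below. The Hessians of
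the approximate solutions are then bounded only in $L^1_{loc}$, and we
identify their limit by a blow-up argument. For this we need a stability
property of subsolutions under $L^1$ convergence.

\begin{lemma}\label{limit}
Let $p>p_*$ and $c\in\R$, and let $w_j\in W^{2,p}(B_1)$ converge in
$L^1(B_1)$ to a continuous function $w$. Assume that for every $T>0$
$$\big(c-\M^+(D^2w_j)\big)^+\chi_{\{w_j>-T\}}\to0\qquad\mbox{in }L^p(B_1).$$
Then $\M^+(D^2w)\ge c$ in the viscosity sense.
\end{lemma}

\begin{proof}
If not, there are a ball $B\Subset B_1$ and a quadratic polynomial $P$
with $\M^+(D^2P)\le c$, such that $P<w$ at the center of $B$ and
$P\ge w$ in $B\setminus\frac14B$. The functions $v_j=w_j-P$ satisfy
$-\M^+(D^2v_j)\le h_j$ a.e. in $\{v_j>0\}$, where $0\le h_j\to0$ in
$L^p$. We claim that
$$
\|v_j^+\|_{L^1(\frac12B)}\le
C\big(\|v_j^+\|_{L^1(B\setminus\frac14B)}+\|h_j\|_{L^p(B)}\big),
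$$
with $C$ independent of $j$. By the regularization used in Lemma
\ref{abs}, now with $\delta=0$, we may assume that $v_j$ is smooth and
$h_j$ is continuous. Let $z$ be the barrier for $h_j$ in $B$. Then
$(v_j-z)^+$ is a viscosity solution of $\M^+\ge0$. By the maximum
principle, and by (a) on balls centered on $\partial(\frac12B)$, it is
bounded in $\frac12B$ by $C\|v_j^+\|_{L^1(B\setminus\frac14B)}$. The
claim follows from $v_j^+\le(v_j-z)^++z$. Letting $j\to\infty$ we get
$w\le P$ in $\frac12B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (Construction)]
Let $u_n$ be the solution given by Theorem \ref{t1} for
$f_n=\max\{f,-n\}\in L^p_{loc}$. The sequence $u_n$ is nonincreasing.
Since $\lambda\Delta u_n\le\M^+(D^2u_n)$, Kato's inequality gives
$-\lambda\Delta u_n^-+(u_n^-)^s\le f^-$. As in \cite{B}, we test with
$\eta^{\gamma+2}$, where $\eta$ is a cut-off function. We have
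$|\Delta\eta^{\gamma+2}|\le C\eta^{(\gamma+2)/s}$, so Young's inequality
bounds $u_n^-$ in $L^s_{loc}$. Hence $u_n\downarrow u$ in $L^s_{loc}$,
and
\begin{equation}\label{conv}
\M^+(D^2u_n)=g(u_n)-f_n\to g(u)-f\qquad\mbox{in }L^1_{loc}.
\end{equation}

Let $v$ be as in the statement, and put
$\tilde f=-\M^+(D^2v)+g(v)\ge f$. Then
$(f_n-\tilde f)^+\le(-n-\tilde f)^+\to0$ in $L^p_{loc}$, and
\eqref{stab} gives $u\le v$. Each $u_n$ is itself an admissible $v$. So
$u$ is the largest function lying below all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (The equation)]
As observed in \cite{DK},
$$\tfrac{\Lambda-\lambda}2|D^2u_n|\le\M^+(D^2u_n)
-\tfrac{\Lambda+\lambda}2\Delta u_n.$$
Integrating against a cut-off function we see that $u_n$ is bounded in
$W^{2,1}_{loc}$. Thus $Du\in BV_{loc}$, and we write
$D^2u=X\,dx+Y\sigma$, where $\sigma\ge0$ is a singular measure and
$|Y|=1$. By \eqref{conv}, $\tr(AD^2u)\le(g(u)-f)\,dx$ for every constant
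$\lambda I\le A\le\Lambda I$. Therefore
\begin{equation}\label{super}
\M^+(X)\le g(u)-f\quad\mbox{a.e.},\qquad\M^+(Y)\le0\quad\sigma\mbox{-a.e.}
\end{equation}
It remains to reverse the first inequality and to show that $\sigma=0$.

Let $\mu=dx+|D^2u|$ and $M_r=\mu(B_r(x_0))/|B_r|\ge1$. We use three
standard facts, see \cite{AFP}. The measure $\mu$ vanishes on
$\mathcal H^{N-1}$-null sets. Outside such a set, $x_0$ is a Lebesgue
point of $u\in W^{1,1}_{loc}$. Outside such a set, $rM_r$ stays bounded
as $r\to0$. Fix $x_0$ with the last two properties. By Poincar\'e's
inequality there are affine functions $\ell_r$ such that
$$w^r(y)=\frac{u(x_0+ry)-\ell_r(y)}{r^2M_r}$$
is relatively compact in $L^1(B_1)$. Since $r^2M_r\to0$, we have
$\ell_r\to u(x_0)$ uniformly in $B_1$. Suppose that $r_j\to0$ and
$w^{r_j}\to w$ in $L^1(B_1)$. Define $w_j$ like $w^{r_j}$, with $u$
replaced by $u_{n_j}$, where $n_j\ge j$ is so large that also
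$w_j\to w$. For fixed $T$ we have $u_{n_j}(x_0+r_jy)\ge u(x_0)-o(1)$
uniformly on $\{w_j>-T\}$. Hence
\begin{equation}\label{blow}
M_{r_j}\M^+(D^2w_j)\ge g(u(x_0))-f_{n_j}(x_0+r_jy)-o(1)
\qquad\mbox{a.e. in }\{w_j>-T\}.
\end{equation}

For Lebesgue almost every $x_0$ we have $M_r\to M=1+|X(x_0)|$, and $w$
is a quadratic polynomial with Hessian $X(x_0)/M$. We may also assume
that $f(x_0)$ is finite and that $x_0$ is an $L^p$-Lebesgue point of
every $f_n$, so that $\av{(f-f(x_0))^+}_{p,B_r(x_0)}\to0$. For large $j$
we have $f_{n_j}\le f(x_0)+(f-f(x_0))^+$. By \eqref{blow}, Lemma
\ref{limit} applies with $c=(g(u(x_0))-f(x_0))/M$ and gives
$\M^+(X(x_0))\ge g(u(x_0))-f(x_0)$.

Suppose now that $\sigma\ne0$. By Alberti's theorem \cite{A}, the polar
of the singular part of the derivative of a $BV$ map has rank one. So
\eqref{super} shows that $Y(x_0)=-e\otimes e$, with $e$ a unit vector,
for $\sigma$-a.e. $x_0$. By differentiation of measures we can choose
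such an $x_0$ which is a Lebesgue point of $dD^2u/d|D^2u|$ with respect
to $|D^2u|$, with value $Y(x_0)$, and at which
$$M_r\to\infty,\qquad\av{f^+}_{p,B_r(x_0)}^p=o(M_r).$$
Since $M_r\to\infty$, we can choose $r_j\to0$ with
$M_{r_j/2}\ge M_{r_j}$. Along a subsequence, the limit $w$ satisfies
$D^2w=-(e\otimes e)\nu$ for a measure $\nu\ge0$ with
$\nu(\overline B_{1/2})>0$. Up to a linear function, then,
$w(y)=\psi(y\cdot e)$ with $\psi$ concave and not affine on $(-1,1)$. On
the other hand $f_{n_j}\le f^+$, so by \eqref{blow} Lemma \ref{limit}
applies with $c=0$. It gives $\psi''\ge0$ in the viscosity sense, that
is, $\psi$ is convex. This contradiction shows that $\sigma=0$. Hence
$u\in W^{2,1}_{loc}$ and \eqref{main} holds a.e.
\end{proof}

\begin{remark}\label{r1}
Let $\tau=\lambda/\Lambda$. As $\tau\to1$, each
$K_m(\,\cdot\,;a_{d,m},d)$ tends to a polynomial of degree $m$ that
vanishes at $1$. Since $\kappa_{d,m}>1$, we get $p_*\to1$.

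To compare $p_*$ with the radial exponent of \cite{EFQ}, note that
$\kappa_{d,1}=d/(1+\tau(d-1))$ increases with $d$ and that
$\kappa_{N,1}=N/N_+$. For $N\ge3$ a computation gives
$$
K_2\Big(\frac N{N_+};a_{N,2},N\Big)=\frac{\tau(1-\tau)}{N_+^2}
\Big(\frac{(N-2)^2}4\,\tau-1\Big).
$$
This is negative for $N=3$, so $p_*=N/N_+$ for $N=2,3$. For example,
$p_*=3\Lambda/(\Lambda+2\lambda)$ when $N=3$, which is below $N/2$
exactly when $\Lambda<2\lambda$. If instead $\Lambda/\lambda<(N-2)^2/4$,
the value is positive. Moreover $N/N_+$ lies to the left of the zero
$N/(1+a_{N,2})$ of $K_1$, so interlacing gives $p_*>N/N_+$. In that
case, for $N/N_+<p\le p_*$, all radial data in $L^p_{loc}$ admit a
solution in the sense of \cite{EFQ}, while Theorem \ref{t2} gives
non-radial data in $L^p$ with no supersolution.
\end{remark}

\begin{remark}
Solutions in $W^{2,N}_{loc}$ are $L^N$-viscosity solutions \cite{CCKS}.
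So for $f\in L^N_{loc}$ the solution of Theorem \ref{t1} is the one
found in \cite{EFQ}. For $f\in L^p_{loc}$, Theorems \ref{t1} and
\ref{t3} give the same function.
\end{remark}

\begin{remark}
Theorem \ref{t3} selects one solution and does not assert uniqueness in
$W^{2,1}_{loc}$, which is false in general. If $N_+<\gamma+2<N$ and
$c^{s-1}=\Lambda\gamma(\gamma+2-N_+)$, then $c|x|^{-\gamma}$ belongs to
$W^{2,1}_{loc}(\R^N)$ and satisfies \eqref{main} a.e. with $f=0$.
\end{remark}

\end{document}
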